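\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\SS{\mathfrak{S}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\Ides{\mathrm{Ides}}
\def\Lrmax{\mathrm{Lrmax}}
\def\Lrmin{\mathrm{Lrmin}}
\def\Rlmax{\mathrm{Rlmax}}
\def\Iar{\mathrm{Iar}}
\def\iar{\mathrm{iar}}

\begin{document}

\title[Refined Wilf-equivalences of arbitrary length]
{Refined Wilf-equivalences for patterns of arbitrary length in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Lin proved that five set-valued statistics are jointly equidistributed on two classes of permutations, each avoiding four patterns of length $5$. Their pattern sets are the members $P_{aabb}$ and $P_{abab}$ of a family $P_w$ indexed by binary words. We determine all pairs of words for which their theorem holds: these are $a^rb^s$ and $(ab)^rb^{s-r}$ with $2\le r\le s$. The equidistribution is strengthened to one of binary search trees. We also find all words that are Wilf-equivalent to $a^rb^s$, and show that the common generating function is algebraic of degree $2$.
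\end{abstract}
\maketitle

\section{Introduction}

Let $\SS_n$ be the set of permutations of $\{1,\dots,n\}$, written as words. A permutation \emph{contains} a pattern $p$ if one of its subsequences has the same relative order as $p$, and \emph{avoids} $p$ otherwise. For a set $P$ of patterns, $\SS_n(P)$ consists of the permutations in $\SS_n$ that avoid every member of $P$. Two sets $P,Q$ are \emph{Wilf-equivalent} if $|\SS_n(P)|=|\SS_n(Q)|$ for all $n$.

For $\pi\in\SS_n$, let $\Ides(\pi)$ be the set of those $i$ for which $i+1$ stands to the left of $i$. Let $\Lrmax(\pi)$, $\Lrmin(\pi)$ and $\Rlmax(\pi)$ be the sets of letters that are left-to-right maxima, left-to-right minima and right-to-left maxima. Let $\Iar(\pi)$ be the set of letters of the longest increasing prefix, called the initial ascending run, and let $\iar(\pi)=|\Iar(\pi)|$. On the way to a conjecture of Gao and Kitaev~\cite{GK}, Chen and Lin proved the following.

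\begin{theorem}[{\cite[Theorem 1.2]{CL}}]\label{thm:CL}
The quintuple $(\Ides,\Lrmax,\Lrmin,\Rlmax,\Iar)$ is preserved by a bijection from $\SS_n(31245,32145,31254,32154)$ to $\SS_n(31425,32415,31524,32514)$.
\end{theorem}

Each of these two pattern sets only prescribes how the first letter compares with the later ones. This suggests a general family. For $r,s\ge1$, let $\W_{r,s}$ be the set of words with $r$ letters $a$ and $s$ letters $b$. For $w=w_1\cdots w_{r+s}\in\W_{r,s}$ put
\[
P_w=\{p\in\SS_{r+s+1}:\ p_{i+1}<p_1\text{ if and only if }w_i=a\}.
\]
This set has $r!\,s!$ elements, all beginning with $r+1$. It is a partially ordered pattern in the sense of~\cite{GK}. Theorem~\ref{thm:CL} concerns $P_{aabb}$ and $P_{abab}$. Throughout, $w$ and $w'$ denote words in which both letters occur.

Let $k=\min(r,s)$, and let $c$ be the more frequent letter (either one if $r=s$). We call
\begin{equation}\label{eq:special}
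a^rb^s,\qquad (ab)^kc^{|r-s|},\qquad (ba)^kc^{|r-s|},\qquad b^sa^r
\end{equation}
the \emph{special} words of $\W_{r,s}$. They are distinct when $r,s\ge2$.

The \emph{binary search tree} $T(\pi)$ has root $\pi_1$. Its left and right subtrees are the binary search trees of the subwords formed by the smaller and by the larger letters; see~\cite{HNT}. The right branch from the root is $\Lrmax(\pi)$, the left branch is $\Lrmin(\pi)$, and $i\in\Ides(\pi)$ exactly when $i+1$ is an ancestor of $i$. So $T$ determines these three statistics. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $w,w'\in\W_{r,s}$ be special. For every $n$ there is a bijection $\SS_n(P_w)\to\SS_n(P_{w'})$ that preserves $T$, and hence $(\Ides,\Lrmax,\Lrmin)$. It can be chosen so that, in addition, it preserves $\Iar$ if both words begin with $a$, and $\Rlmax$ if both words end with $b$.
\end{theorem}

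For $r=s=2$ this already strengthens Theorem~\ref{thm:CL}. The next result gives the exact range of validity of that theorem.

\begin{theorem}\label{thm:five}
For distinct words $w$ and $w'$ the following are equivalent.
\begin{itemize}
\item[(i)] For every $n$ there is a bijection $\SS_n(P_w)\to\SS_n(P_{w'})$ that preserves the quintuple $(\Ides,\Lrmax,\Lrmin,\Rlmax,\Iar)$.
\item[(ii)] $\{w,w'\}=\{a^rb^s,\ (ab)^rb^{s-r}\}$ for some $2\le r\le s$.
\end{itemize}
\end{theorem}

The list~\eqref{eq:special} cannot be enlarged, even if all statistics are dropped.

\begin{theorem}\label{thm:wilf}
Let $w\in\W_{r,s}$ be special. Then $P_{w'}$ is Wilf-equivalent to $P_w$ if and only if $w'$ is a special word of $\W_{r,s}$ or of $\W_{s,r}$.
\end{theorem}

Let us compare these results with earlier work. Chen and Lin also gave a statistic-preserving bijection for the pair $aab$, $aba$~\cite[Theorem 2.1]{CL}. Bean, Nadeau, Pantone and Ulfarsson~\cite{BNPU} enumerated by computer many classes defined by partially ordered patterns of length at most $5$, and confirmed a conjecture of~\cite{CL} on thirteen such classes. For arbitrary length, the closest result is the shape-Wilf-equivalence of claw-shaped patterns, due to Burstein, Han, Kitaev and Zhang~\cite{BHKZ}; see~\cite{Bis,WY} for further results of that kind. Together with the usual symmetries, it gives the unrefined Wilf-equivalence of $P_{a^rb^s}$ and $P_{b^sa^r}$. To our knowledge, the equivalence with the two middle words of~\eqref{eq:special} for general $r$ and $s$ is new even without statistics, as are the refinement by $T$ and the two converses.

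We build permutations by inserting letters in increasing order, an idea that goes back to Fran\c{c}on and Viennot~\cite{FV} and underlies the insertion encoding of Albert, Linton and Ru\v{s}kuc~\cite{ALR}. At each step we show that the generating function of all insertions determines that of the permitted ones. Thus we prove that corresponding fibres of the statistics have equal size. Unlike~\cite{CL}, we do not give an explicit rule for the bijection.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:five} and~\ref{thm:wilf} in Section~\ref{sec:conv}. In Section~\ref{sec:gf} we enumerate the classes defined by special words.

\section{Configurations and the proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $w\preceq u$, and say that $u$ contains $w$, if $w$ is a subsequence of $u$. Let $\bar w$ be obtained from $w$ by exchanging $a$ and $b$. The complement $\pi_i\mapsto n+1-\pi_i$ maps $\SS_n(P_w)$ onto $\SS_n(P_{\bar w})$ and reflects the binary search tree.

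A \emph{configuration} of order $t$ is a word containing each of the \emph{letters} $1,\dots,t$ once, together with any number of \emph{holes} $\diamond$. Deleting the holes leaves its \emph{underlying permutation}. The letters separate the holes into $t+1$ possibly empty \emph{gaps}.

The \emph{trace} of a letter $y$ is obtained by reading everything to the right of $y$, writing $a$ for a smaller letter and $b$ for a larger letter or a hole. For instance, the trace of $2$ in $\diamond\,2\,\diamond\,1\,3\,\diamond$ is $babb$. Given $w$, a letter is \emph{bad} if its trace contains $w$, and \emph{good} otherwise. A configuration is good if all its letters are good. A letter is \emph{closed} if its trace has no $b$. Thus $\SS_n(P_w)$ is the set of good configurations of order $n$ without holes, and the closed letters of a permutation are its right-to-left maxima.

If $C$ has order $t\ge1$, let $C^-$ be obtained by replacing $t$ with a hole. The letters $1,\dots,t-1$ have the same traces in $C$ and in $C^-$.

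\subsection{Splitting a generating function}
Fix $r,s\ge1$. The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg0=-\infty$. For $\rho\ge0$, a \emph{$\rho$-splitting} of a power series $F(x)$ is a decomposition $F=G+B$ such that
\begin{itemize}
\item $(1-x)^\rho G$ is a polynomial;
\item $B$ is a rational power series divisible by $x^s$, and $\deg B<s-\rho$.
\end{itemize}
A finite sum of $\rho$-splittings is a $\rho$-splitting.

\begin{lemma}\label{lem:unique}
A power series has at most one $\rho$-splitting.
\end{lemma}

\begin{proof}
If $G+B=G'+B'$, then $D=G-G'=B'-B$ has the form $x^sp(x)/(1-x)^\rho$ with $p$ a polynomial. If $p\neq0$, then $\deg D\ge s-\rho$, whereas $\deg(B'-B)<s-\rho$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $w$ be one of the first three words in~\eqref{eq:special}, and let $t\ge1$. Consider the configurations of order $t$ in which the underlying permutation and the lengths of the gaps to the left of $t$ are prescribed, and the letters $1,\dots,t-1$ are good. If $w$ ends with $b$, we may also prescribe which of these letters are closed.

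Let $e_0,\dots,e_d$ be the lengths of the gaps to the right of $t$, from left to right. Let $G$ and $B$ be the sums of $x^{e_0+\dots+e_d}$ over the configurations in which $t$ is good and bad, respectively. Then $G+B$ is an $r$-splitting.

If $w$ begins with $a$, and $e_0$ is also prescribed and omitted from the exponent, then $G+B$ is an $(r-1)$-splitting.
\end{lemma}

\begin{proof}
The trace of $t$ is $u=b^{e_0}ab^{e_1}\cdots ab^{e_d}$.

We first treat $G$. Lengthening a string of at least $s$ consecutive $b$'s does not affect whether a word contains $w$. So the good letters and the closed letters depend only on the numbers $\min(e_i,s)$. Hence $G$ is a finite sum of terms $x^p/(1-x)^f$, where $f$ counts the indices with $e_i\ge s$. If $f\ge r+1$, then $w\preceq b^s(ab^s)^r\preceq u$ and $t$ is bad. Thus $f\le r$. If $w$ begins with $a$, then $w\preceq(ab^s)^r$, so at most $r-1$ of $e_1,\dots,e_d$ are at least $s$. This proves both assertions about $G$.

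For $B$, we partition the set of all vectors $(e_0,\dots,e_d)$ with $w\preceq u$ into finitely many \emph{blocks} with the following properties.
\begin{itemize}
\item[(1)] The set of good letters is constant on a block. If $w$ ends with $b$, so is the set of closed letters.
\item[(2)] The generating function of a block is divisible by $x^s$ and has degree at most $s-r-1$.
\item[(3)] If $w$ begins with $a$, then $e_0$ varies freely in each block, independently of the other entries.
\end{itemize}
By (1), $B$ is a sum over some of the blocks, so (2) gives the first assertion. By (3), prescribing $e_0$ multiplies the generating function of a block by $1-x$, which gives the second.

\smallskip
\emph{Case 1: $w=a^rb^s$.} Mark the last $s$ holes. A block is specified by the gaps in which the marked holes lie. If the first of them lies in gap $i$, then $w\preceq u$ means $i\ge r$. The numbers of unmarked holes in gaps $0,\dots,i$ are arbitrary. The generating function is therefore $x^s/(1-x)^{i+1}$, and (2) and (3) hold.

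A trace that includes an unmarked hole includes all the marked ones after it. An occurrence of $a^rb^s$ can always be chosen to use the last $s$ letters $b$ of the trace, and none of these is an unmarked hole. So unmarked holes do not affect goodness. They do not affect closedness either, and (1) holds.

\smallskip
Each of the other two words can be written as $w=vc^j$, where $v$ is alternating and ends with $b$, and either $c=b$, $j\ge0$ or $c=a$, $j\ge1$. Put $\epsilon=1$ if $w$ begins with $a$, and $\epsilon=0$ otherwise. The number of $b$'s in $v$ exceeds the number of $a$'s by $1-\epsilon$. Hence
\begin{equation}\label{eq:deg}
s-r-1=\begin{cases} j-\epsilon&\text{if }c=b,\\ -j-\epsilon&\text{if }c=a.\end{cases}
\end{equation}
We use two observations. First, whether a word contains the alternating word $v$ is not affected by changing the length of a nonempty run of $b$'s to another positive value. Second, suppose $\epsilon=1$. Then changing $e_0$ does not affect the goodness of $t$, because $w$ begins with $a$. In the trace of a letter to the left of $t$, it only changes the length of the run of $b$'s to which $t$ belongs.

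\smallskip
\emph{Case 2: $w=vb^j$.} Mark the last $j$ holes. A block is specified by the gaps in which the marked holes lie and by the set of gaps that contain an unmarked hole, except that nothing is specified about gap $0$ when $\epsilon=1$. (In that case gap $0$ has no marked hole.) Let $h$ be the number of gaps specified to contain an unmarked hole. The part of $u$ before the marked holes contains $v$, so $h\ge s-j$. The generating function is
\[
x^j\Bigl(\frac{x}{1-x}\Bigr)^h\frac1{(1-x)^\epsilon},
\]
and (2) follows from~\eqref{eq:deg}. Property (3) is clear.

A trace that includes an unmarked hole contains $w$ if and only if $v$ is contained in what remains after deleting its $j$-th last $b$ and everything following it. (Nothing is deleted if $j=0$.) No unmarked hole is deleted, so the two observations show that goodness is constant on a block. The letters to the left of $t$ are never closed, and the block determines which of $e_1,\dots,e_d$ vanish and that $u$ has a $b$. So closedness is constant as well.

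\smallskip
\emph{Case 3: $w=va^j$.} Here $d\ge r\ge j$. Call the last $j$ gaps free, and also call gap $0$ free if $\epsilon=1$. A block is specified by which of the other gaps are nonempty. If $h$ of them are, then $h\ge s$, because the part of $u$ before its $j$-th last $a$ contains $v$. The generating function is
\[
\Bigl(\frac{x}{1-x}\Bigr)^h\frac1{(1-x)^{j+\epsilon}},
\]
and again (2) and (3) hold.

A trace contains $w$ if and only if it has at least $j$ letters $a$ and the part before the $j$-th last of them contains $v$. Every $a$ in a trace comes from a letter of the configuration, so this part does not meet the last $j$ gaps. The two observations now give (1).
\end{proof}

\begin{example}
Let $r=s=2$, take the underlying permutation $4123$, and leave the first gap empty. The letters $1,2,3$ are always good, so $G+B=(1-x)^{-4}$. The blocks for $aabb$ and for $abab$ give, respectively,
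\[
B=\frac{2x^2}{(1-x)^3}+\frac{x^2}{(1-x)^4}
\qquad\text{and}\qquad
B=\frac{3x^2}{(1-x)^3}+\frac{x^3}{(1-x)^4}.
\]
The blocks are different, but the two sums are equal, as Lemma~\ref{lem:unique} requires.
\end{example}

\subsection{Histories}
Let $w$ and $w'$ be among the first three words in~\eqref{eq:special}. We say that $\Iar$ is \emph{tracked} if both begin with $a$, and that $\Rlmax$ is tracked if both end with $b$.

The \emph{cuts} of a configuration are the left-to-right maxima of its underlying permutation. If $\Iar$ is tracked, the letter following the initial ascending run of that permutation, when there is one, is also a cut. If there are $p$ cuts, they divide the configuration into \emph{regions} $0,1,\dots,p$, numbered from left to right. The \emph{size} of a region is its number of holes.

The \emph{history} of a configuration of order $0$ is empty. The history of a configuration $C$ of order $t\ge1$ is that of $C^-$, followed by the index $i$ of the region of $C^-$ in which $t$ is placed. If $\Rlmax$ is tracked, we also record whether $t$ is closed.

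\begin{lemma}\label{lem:hist}
Let $C$ have underlying permutation $\sigma$. The history of $C$ determines the list of its cuts and the tree $T(\sigma)$. It determines $\Iar(\sigma)$ if $\Iar$ is tracked, and the set of closed letters if $\Rlmax$ is tracked.

The cuts of $C$ are the first $i$ cuts of $C^-$, the letter $t$, and possibly the letter following $t$ in $\sigma$. The last possibility occurs only when $\Iar$ is tracked, and this letter is then the $(i+1)$-st cut of $C^-$.
\end{lemma}

\begin{proof}
We use induction on $t$. Let $\sigma^-$ be the underlying permutation of $C^-$. The left-to-right maxima of $\sigma$ are $t$ and those of $\sigma^-$ that lie to the left of $t$. Their number, say $q+1$, is determined by $i$ and the history of $C^-$. To obtain $T(\sigma)$ from $T(\sigma^-)$, detach the possibly empty subtree that follows the first $q$ nodes of the right branch, put $t$ in its place, and make that subtree the left subtree of $t$.

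Suppose that $\Iar$ is tracked, and let $\ell=\iar(\sigma^-)$. The first $\ell+1$ letters of $\sigma^-$, as far as they exist, are its first cuts. If $i\le\ell$, the initial ascending run of $\sigma$ consists of the first $i$ cuts and $t$. The next letter, if there is one, is the $(i+1)$-st cut of $C^-$. If $i>\ell$, the initial ascending run and the letter following it are unchanged and lie to the left of $t$.

Finally, a letter smaller than $t$ is closed in $C$ if and only if it is closed in $C^-$.
\end{proof}

\begin{proposition}\label{prop:hist}
The number of good configurations with a given history and given region sizes is the same for $w$ and for $w'$.
\end{proposition}

\begin{proof}
We use induction on the order $t$, the case $t=0$ being trivial. Fix a history $\eta$ of order $t-1$ and an index $i$. Consider the configurations $C$ such that $C^-$ is good with history $\eta$, and $t$ is placed in region $i$. By Lemma~\ref{lem:hist}, they all have the same cuts. Prescribe the sizes of all regions of $C$ but the last, and let $F(x)$ count these configurations by the size of the last region.

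Such a $C$ amounts to a choice of $C^-$ and of a hole in its region $i$. By Lemma~\ref{lem:hist}, the region sizes of $C$ are determined by those of $C^-$ and by the rank of this hole in its region. So the induction hypothesis shows that $F$ is the same for $w$ and $w'$.

Write $F=G+B$ according to whether $t$ is good or bad. Group the configurations by their underlying permutation and by the lengths of the gaps to the left of the last cut. There are finitely many groups, since the number of holes in those gaps is prescribed. The region indices in a history depend only on the underlying permutation. Within a group, therefore, the condition that $C^-$ has history $\eta$ at most prescribes which of $1,\dots,t-1$ are closed, and does so only if $\Rlmax$ is tracked.

Hence Lemma~\ref{lem:key} applies to each group. It shows that $F=G+B$ is an $r$-splitting if the last cut is $t$, and an $(r-1)$-splitting if the last cut is the letter following $t$. Which case occurs depends only on $\eta$ and $i$. By Lemma~\ref{lem:unique}, $G$ is the same for $w$ and $w'$.

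It remains to note that $t$ is closed exactly when the regions to its right have size $0$. So the region sizes determine the last piece of information in the history, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $w$ and $w'$ are among the first three words in~\eqref{eq:special}. Apply Proposition~\ref{prop:hist} with $t=n$ and all region sizes zero. It shows that each history occurs equally often in $\SS_n(P_w)$ and $\SS_n(P_{w'})$. By Lemma~\ref{lem:hist}, any bijection that preserves histories has the required properties.

The word $b^sa^r$ neither begins with $a$ nor ends with $b$, so for it only $T$ has to be preserved. Exchanging $a$ and $b$ turns $b^sa^r$ and $(ba)^kc^{|r-s|}$ into the first two special words of $\W_{s,r}$. Taking complements therefore gives a tree-preserving bijection between the classes of these two words, and we compose it with the bijections already obtained.
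\end{proof}

\section{Separating words: proofs of Theorems~\ref{thm:five} and~\ref{thm:wilf}}\label{sec:conv}

\subsection{Two lemmas on binary words}
Let $|u|_a$ and $|u|_b$ be the numbers of $a$'s and $b$'s in $u$, and let $u^R$ be the reverse of $u$.

\begin{lemma}\label{lem:super}
For any binary word $v$, the number of words $u\succeq v$ with prescribed $|u|_a$ and $|u|_b$ depends on $v$ only through $|v|_a$ and $|v|_b$.
\end{lemma}

\begin{proof}
Use the leftmost occurrence of $v$ in $u$. Each of its $a$'s is preceded by a string of unused $b$'s, each of its $b$'s by a string of unused $a$'s, and the rest of $u$ is arbitrary. So
\[
\sum_{u\succeq v}x^{|u|_a}y^{|u|_b}=\Bigl(\frac{x}{1-y}\Bigr)^{|v|_a}\Bigl(\frac{y}{1-x}\Bigr)^{|v|_b}\frac1{1-x-y}.\qedhere
\]
\end{proof}

Write $w\in\W_{r,s}$ in the two forms
\[
w=a^{g_0}ba^{g_1}\cdots ba^{g_s}=b^{h_0}ab^{h_1}\cdots ab^{h_r}.
\]
Put $\tilde g_0=\tilde h_0=1$, and $\tilde g_i=g_i$, $\tilde h_i=h_i$ for $i\ge1$. With $y^+=\max(y,0)$, define
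\[
Y_i=(g_i-\tilde g_{i-1})^+\quad(1\le i<s),\qquad X_j=(h_j-\tilde h_{j-1})^+\quad(1\le j<r),
\]
and
\[
\Gamma_w(x)=\sum_{j=0}^{s-1}x^{Y_1+\dots+Y_j}.
\]
The exponents are weakly increasing, so $\Gamma_w$ determines all the $Y_i$. In the same way $\Gamma_{\bar w}$ determines all the $X_j$. We need two sets of pairs of binary words:
\begin{align*}
\A_w&=\{(u,v):\ |uv|_b=s,\ w\preceq ubv,\ w\preceq auav,\ w\not\preceq uv\},\\
\A'_w&=\{(u,v):\ |uv|_b=s-1,\ w\preceq ubv,\ w\preceq bauav\}.
\end{align*}

\begin{lemma}\label{lem:gamma}
If $w$ begins with $a$ then $\A'_w=\emptyset$, and if $w$ begins with $b$ then $\A_w=\emptyset$. In both cases
\[
\sum_{(u,v)\in\A_w\cup\A'_w}x^{|uv|_a}=\frac{x^r\,\Gamma_w(x)}{(1-x)^{s+1}}.
\]
\end{lemma}

\begin{proof}
Let $p\le q$ be the lengths of the longest prefixes of $w$ contained in $u$ and in $au$. The conditions $w\preceq ubv$ and $w\not\preceq uv$ say that $w_{p+1}=b$, and that $v$ contains $w_{p+2}\cdots w_{r+s}$ but not $w_{p+1}\cdots w_{r+s}$. Under these conditions, $w\preceq auav$ holds if and only if $q>p$.

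Suppose that $w$ begins with $b$. Then $q=p$, so $\A_w=\emptyset$. For a pair with $|uv|_b=s-1$, write $ubv=a^{f_0}ba^{f_1}\cdots ba^{f_s}$ and let $j=|u|_b$, so that $0\le j<s$. The condition $w\preceq ubv$ says that $f_i\ge g_i$ for all $i$, where $g_0=0$. The word $bauav$ has exactly $s$ letters $b$. Comparing its strings of $a$'s with those of $w$, we get no further condition if $j=0$. If $j\ge1$, the further conditions are $f_0+1\ge g_1$, and $f_i\ge g_{i+1}$ for $1\le i<j$. They raise the lower bounds for $f_0,\dots,f_{j-1}$ by $Y_1,\dots,Y_j$. So the pairs with this value of $j$ contribute
\begin{equation}\label{eq:term}
x^{r+Y_1+\dots+Y_j}/(1-x)^{s+1}.
\end{equation}

Suppose that $w$ begins with $a$. The first $b$ of $bauav$ cannot be used in an occurrence of $w$, so $\A'_w=\emptyset$. Let $(u,v)\in\A_w$, and let $w_{p+1}$ be the $(j+1)$-st $b$ of $w$. Since $q>p$, we have $|u|_b\ge j+1$. Also $|v|_b\ge s-j-1$, so both are equalities. The possible words $v$ then have generating function
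\[
x^{g_{j+1}+\dots+g_s}/(1-x)^{s-j}.
\]
Write $u=a^{f_0}ba^{f_1}\cdots ba^{f_{j+1}}$. The prefix $w_1\cdots w_{p+1}$ is contained in $au$ but not in $u$. This means that $f_0=g_0-1$ and $f_i\ge g_i$ for $1\le i\le j$. An occurrence of $w_1\cdots w_p$ in $u$ then cannot use the first $b$ and must use all the others. It exists exactly when $f_{i+1}\ge\tilde g_i$ for $0\le i\le j$. Altogether the conditions are
\[
f_0=g_0-1,\qquad f_i\ge\tilde g_{i-1}+Y_i\quad(1\le i\le j),\qquad f_{j+1}\ge\tilde g_j .
\]
The possible words $u$ thus have generating function $x^{g_0+\dots+g_j+Y_1+\dots+Y_j}/(1-x)^{j+1}$. The product is again~\eqref{eq:term}, and summing over $j$ finishes the proof.
\end{proof}

\subsection{The five statistics}
Primed symbols will refer to the word $w'$.

\begin{proposition}\label{prop:inv}
Suppose that $w\in\W_{r,s}$ and $w'$ satisfy condition {\rm(i)} of Theorem~\ref{thm:five}. Then:
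\begin{itemize}
\item[(a)] $w'\in\W_{r,s}$, $h_0=h'_0$ and $g_s=g'_s$;
\item[(b)] $Y_i=Y'_i$ and $X_j=X'_j$ for all $i$ and $j$;
\item[(c)] if $w$ ends with $a$, then $g'_i-g_i$ is constant for $1\le i<s$, and if $w$ ends with $b$, then $h'_j-h_j$ is constant for $1\le j<r$.
\end{itemize}
\end{proposition}

\begin{proof}
The quintuple determines $\pi_1=\min\Lrmax(\pi)$ and $\pi_n=\min\Rlmax(\pi)$. It also determines $\pi_2$, which is the second smallest element of $\Iar(\pi)$ if $\iar(\pi)\ge2$, and the second largest element of $\Lrmin(\pi)$ otherwise.

(a) The shortest permutations outside the class of $w$ are the members of $P_w$. So the quintuple has the same distribution on $P_w$ and $P_{w'}$. The length and the first letter give $r$ and $s$. The largest value of $\iar$ on $P_w$ is $h_0+1$, and the largest number of right-to-left maxima below $r+1$ is $g_s$.

For (b) and (c) we use only the equidistribution of $(\Ides,\Lrmax,\Lrmin,\pi_2,\pi_n)$. By taking complements, this equidistribution holds for $\bar w$ and $\bar w'$ as well. We test it on permutations whose $i$ smallest letters (the \emph{small} ones) occur in increasing order, and whose $s$ largest letters (the \emph{large} ones) occur in decreasing order. These are conditions on $\Ides$. Small and large letters are good, because their traces lack an $a$ or a $b$. In describing such a permutation we write $a$ for a small letter and $b$ for a large one.

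(b) Let there be three other letters $L<M<H$. Require that $\pi_1=H$, that $L\in\Lrmin(\pi)$, and that $L\notin\Ides(\pi)$. These permutations are exactly those of the form
\[
H\,b^k\,L\,u\,M\,v,\qquad k+|uv|_b=s,\quad |uv|_a=i .
\]
The traces of $H$, $L$ and $M$ are $b^kauav$, $ubv$ and $v$. If $M$ is bad, so is $L$. Hence $\pi$ lies outside the class exactly when $H$ or $L$ is bad.

The number of these permutations with $L$ bad is the same for $w$ and $w'$ by Lemma~\ref{lem:super}: for each $k$ we count words containing $w$ with a distinguished $b$. The same holds for $H$, where we count words with a distinguished $a$ other than the first. By inclusion--exclusion, the number with both $H$ and $L$ bad is the same for $w$ and $w'$.

Both are bad in exactly three situations: $k=0$ and $w\preceq uv$; $k=0$ and $(u,v)\in\A_w$; or $k=1$ and $(u,v)\in\A'_w$. By Lemma~\ref{lem:super}, the first situation contributes equally for $w$ and $w'$. As $i$ is arbitrary, Lemma~\ref{lem:gamma} gives $\Gamma_w=\Gamma_{w'}$. Taking complements gives $\Gamma_{\bar w}=\Gamma_{\bar w'}$.

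(c) By (a), the two words have the same first letter and the same last letter. After taking complements if necessary, assume that they end with $a$. Let there be four other letters $L<M<N<H$. Require that $\pi_n=N$. Require also that $\pi_1\pi_2=LH$ if the words begin with $a$, and $\pi_1\pi_2=HL$ if they begin with $b$. These permutations have the form
\[
\pi_1\,\pi_2\,u\,M\,v\,N,\qquad |uv|_b=s,\quad |uv|_a=i .
\]
By this choice, the symbol that $\pi_2$ contributes to the trace of $\pi_1$ cannot be used in an occurrence of $w$. So $H$ is bad if and only if $w\preceq uava$, and $L$ is bad if and only if $w\preceq ubv$. The letter $N$ is good, and if $M$ is bad then so is $L$.

Each of the two conditions alone holds equally often for $w$ and $w'$. This follows from Lemma~\ref{lem:super}, applied for $H$ to the words with their last letter removed. Both conditions hold exactly when $w\preceq uv$ or $(v^R,u^R)\in\A_{w^R}$. Since $w^R$ begins with $a$, Lemma~\ref{lem:gamma} gives $\Gamma_{w^R}=\Gamma_{(w')^R}$. Therefore $(g_{i-1}-g_i)^+=(g'_{i-1}-g'_i)^+$ for $2\le i<s$. Together with (b), this yields $g_i-g_{i-1}=g'_i-g'_{i-1}$ for $2\le i<s$.
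\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The two words in (ii) are special, begin with $a$ and end with $b$. So (ii) implies (i) by Theorem~\ref{thm:main}. Conversely, assume (i) and apply Proposition~\ref{prop:inv}.

Suppose that the words end with $a$. Then $g_s=g'_s\ge1$, and $g'_i=g_i+\kappa$ for $1\le i<s$. Since $w\ne w'$, we have $s\ge2$ and $\kappa\ne0$. We may assume $\kappa>0$. Now $Y_1=Y'_1$ forces $g_1=0$ and $\kappa=1$, so that $g_0=g'_0+s-1\ge1$. Hence $h'_0=h_0=0$, which gives $g'_0\ge1$ and $g_0\ge2$. Thus $w$ begins with $a^{g_0}bb$, where $2\le g_0<r$, and so $X_{g_0}\ge2$. But $w'$ has no two consecutive $b$'s, so every $X'_j$ is at most $1$. This is a contradiction.

So the words end with $b$. In the same way we have $r\ge2$, and we may assume that $h_1=0$ and $h'_j=h_j+1$ for $1\le j<r$. If $h_0\ge1$, then $w$ begins with $b^{h_0}aa$ and $w'$ begins with $b^{h_0}ab$, where $h_0<s$. Then $Y_{h_0}>Y'_{h_0}$, which is impossible. Hence $h_0=h'_0=0$.

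Suppose that $h_j>0$ for some $1\le j<r$. Take the largest such $j$ and put $i=h_1+\dots+h_j+j$. In $w$, all the $a$'s come before the $i$-th $b$. In $w'$, the $(j+1)$-st $a$ comes after exactly $i$ letters $b$ and is immediately preceded by $bb$. So $2\le i<s$, and $Y_i=0$ while $Y'_i\ge1$. This is again impossible.

We conclude that $h_1=\dots=h_{r-1}=0$. Thus $w=a^rb^s$ and $w'=(ab)^{r-1}ab^{s-r+1}$. Finally $s\ge r$, because $w'$ ends with $b$.
\end{proof}

\subsection{The Wilf class of a special word}

\begin{proposition}\label{prop:three}
There is a number $K_{r,s}$ such that, for all $w\in\W_{r,s}$,
\[
|\SS_{r+s+3}(P_w)|=K_{r,s}+r!\,s!\,\bigl(\Gamma_w(0)+\Gamma_{\bar w}(0)\bigr).
\]
\end{proposition}

\begin{proof}
Let $n=r+s+3$, and call a quantity \emph{constant} if it depends only on $r$ and $s$. Let $F_i$ be the set of $\pi\in\SS_n$ in which $\pi_i$ is bad. It is empty for $i>3$, so
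\[
|\SS_n(P_w)|=n!-|F_1|-|F_2\cup F_3|+|F_1\cap F_2|+|(F_1\cap F_3)\setminus F_2| .
\]
Each $|F_i|$ is constant by Lemma~\ref{lem:super}. For $\pi\in F_3$, the trace of $\pi_3$ is exactly $w$. In that case $\pi_2$ is bad if and only if none of $\pi_4,\dots,\pi_n$ has a value between $\pi_2$ and $\pi_3$. So $|F_2\cap F_3|$ and $|F_2\cup F_3|$ are constant.

Consider $F_1\cap F_2$. Let $l$ be the number of letters with a value between $\pi_1$ and $\pi_2$. If $l=0$, then $\pi_1$ is bad whenever $\pi_2$ is, and the contribution is constant. In any case there must be $r$ letters below both $\pi_1$ and $\pi_2$, and $s$ letters above both, so $l\le1$. Let $l=1$ and $\pi_1>\pi_2$. Then $\pi$ has the form $\pi_1\pi_2\,u\,M\,v$ with $uv\in\W_{r,s}$, where $M$ is the intermediate letter. The conditions are $w\preceq auav$ and $w\preceq ubv$. They hold for the $r+s+1$ pairs with $uv=w$ and for the pairs in $\A_w$ with $|uv|_a=r$. Each pair comes from $r!\,s!$ permutations.

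Consider $(F_1\cap F_3)\setminus F_2$. Now let $l$ be the number of letters among $\pi_4,\dots,\pi_n$ with a value between $\pi_1$ and $\pi_3$. If $l=0$, then $\pi_1$ is automatically bad, and the contribution is constant. Let $l\ge1$ and $\pi_1>\pi_3$. Since $\pi_1$ needs $s$ larger letters, we must have $l=1$ and $\pi_2>\pi_1$. Then $\pi_2$ is good. Now $\pi$ has the form $\pi_1\pi_2\pi_3\,u\,M\,v$ with $ubv=w$ and $w\preceq bauav$. These are the pairs in $\A'_w$ with $|uv|_a=r$, and again each comes from $r!\,s!$ permutations.

By Lemma~\ref{lem:gamma}, $\A_w\cup\A'_w$ has $\Gamma_w(0)$ pairs with $|uv|_a=r$. The cases $\pi_1<\pi_2$ and $\pi_1<\pi_3$ are the complements of those just treated, and give $\Gamma_{\bar w}(0)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilf}]
The condition is sufficient by Theorem~\ref{thm:main} and complementation. Conversely, let $w'\in\W_{r',s'}$ give a Wilf-equivalent set. Counting the shortest permutations outside the two classes shows that $r'+s'=r+s$ and $r'!\,s'!=r!\,s!$. Hence $\{r',s'\}=\{r,s\}$, and after taking complements we may assume $w'\in\W_{r,s}$.

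Every word $v\in\W_{r,s}$ satisfies $\Gamma_v(0)+\Gamma_{\bar v}(0)\le s+r$. Equality holds exactly when all its $Y_i$ and $X_j$ vanish, that is, when
\begin{equation}\label{eq:mono}
1\ge g_1\ge\dots\ge g_{s-1}\qquad\text{and}\qquad 1\ge h_1\ge\dots\ge h_{r-1}.
\end{equation}
Special words satisfy~\eqref{eq:mono}. By Proposition~\ref{prop:three}, it suffices to show that no other word does.

By symmetry, let $v$ satisfy~\eqref{eq:mono} and begin with $a$. The second condition says that $v=(ab)^ia^{r-i}b^{s-i}$ for some $0\le i<r$ with $i\le s$. If $i=0$ or $i=s$, this word is special. Otherwise $g_i=r-i$, and the first condition gives $i=r-1$. Then $v=(ab)^rb^{s-r}$, which is special.
\end{proof}

\begin{example}
The sum $\Gamma_w(0)+\Gamma_{\bar w}(0)$ equals $4$ for $aabb$ and $abab$, and $3$ for $abba$. Since $|\SS_7(P_{aabb})|=3720$ by~\cite{CL}, we get $|\SS_7(P_{abba})|=3716$.
\end{example}

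\section{The generating function is algebraic}\label{sec:gf}

By complementation it is enough to treat $r\ge s$.

\begin{theorem}\label{thm:gf}
Let $w\in\W_{r,s}$ be special, with $j=r-s\ge0$. Then
\[
\sum_{n\ge0}|\SS_{n+j}(P_w)|\,z^n=
\cfrac{j!}{1-\cfrac{\kappa_1z}{1-\cfrac{\kappa_2z}{1-\cfrac{\kappa_3z}{1-\cdots}}}}\;,
\]
where $\kappa_{2h-1}=\min(h+j,r)$ and $\kappa_{2h}=\min(h,s)$. This series lies in the field generated over $\mathbb{Q}(z)$ by $\sqrt{1-2(r+s)z+(r-s)^2z^2}$, and the exponential growth rate of $|\SS_n(P_w)|$ is $(\sqrt r+\sqrt s)^2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may take $w=(ba)^sa^j=va^{j+1}$, where $v=(ba)^{s-1}b$. In a configuration of order $t\ge j$, call the last $j+1$ gaps \emph{free}, and call the other nonempty gaps \emph{slots}. The \emph{type} of the configuration consists of its underlying permutation and the set of its slots. The \emph{height} is the number of slots.

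As in Case~3 of Lemma~\ref{lem:key}, goodness depends only on the type. There are $j!$ types of order $j$, all good and of height $0$. The good types of order $n$ and height $0$ correspond to the members of $\SS_n(P_w)$.

The type of $C$ determines that of $C^-$. Starting from a good type of order $t$ and height $h$, we obtain the good types of order $t+1$ as follows.
\begin{itemize}
\item Place $t+1$ in one of the $j+1$ free gaps. It is good, since at most $j$ letters follow it. One of the resulting $j+2$ gaps ceases to be free. It may be empty or not, so the new height is $h$ or $h+1$.
\item Place $t+1$ in a slot, and decide whether each of the two resulting gaps is empty. The new letter is good exactly when fewer than $s$ slots lie to its right. So each of the last $\min(h,s-1)$ slots allows four choices, with new heights $h-1,h,h,h+1$. If $h\ge s$, the $s$-th last slot allows two choices, with new heights $h-1$ and $h$.
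\end{itemize}
With $\kappa_0=0$, there are thus $\kappa_{2h+1}$ ways to go up, $\kappa_{2h}$ ways to go down, and $\kappa_{2h}+\kappa_{2h+1}$ ways to keep the height. Therefore $|\SS_{n+j}(P_w)|/j!$ is the weighted number of Motzkin paths of length $n$ with these step weights.

Grouping steps in pairs identifies this with the weighted number of Dyck paths of length $2n$, where a down step from height $i$ has weight $\kappa_i$. The generating function of such Dyck paths is the stated continued fraction, by Flajolet's theorem~\cite{Fla}.

From $\kappa_{2s-1}$ on, the coefficients are $r,s,r,s,\dots$. The corresponding tail $R=\sum R_nz^n$ satisfies $R=1/(1-rz/(1-szR))$, so
\[
R=\frac{1+(s-r)z-\sqrt{1-2(r+s)z+(r-s)^2z^2}}{2sz}.
\]
The whole fraction is a rational function of $z$ and $R$. All the $\kappa_i$ with $i\ge1$ are at least $1$, and they are at most $r,s,r,s,\dots$ in turn. Comparing Dyck paths gives
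\[
R_{n-2s+2}\le|\SS_{n+j}(P_w)|/j!\le R_n\qquad(n\ge 2s-2).
\]
The radius of convergence of $R$ is $(\sqrt r+\sqrt s)^{-2}$, which gives the growth rate.
\end{proof}

For $r=s=2$ the coefficients are $1,1,2,2,2,\dots$, and we recover the series
\[
1+\frac{3z-4z^2-z\sqrt{1-8z}}{4z^2-4z+2}
\]
of~\cite{CL}.

Theorem~\ref{thm:gf} also counts the permutations that avoid certain quadrant marked mesh patterns of Kitaev and Remmel~\cite{KR}. We use two results of~\cite[Sections 2 and 3]{BHKZ}. First, the sets $\{p\in\SS_{r+1}:p_i=r+1\}$, for $1\le i\le r+1$, are shape-Wilf-equivalent. Second, shape-Wilf-equivalence is preserved by taking the direct sum with a fixed set of patterns on the right, and it implies Wilf-equivalence. Since $P_{a^rb^s}=\{p\in\SS_{r+1}:p_1=r+1\}\oplus\SS_s$, this set is Wilf-equivalent to $\SS_r\oplus\SS_1\oplus\SS_s$. With Theorem~\ref{thm:main} we obtain the following.

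\begin{corollary}\label{cor:GK}
For every special $w\in\W_{r,s}$, the number $|\SS_n(P_w)|$ equals the number of permutations in $\SS_n$ in which no letter has both at least $r$ smaller letters to its left and at least $s$ larger letters to its right.
\end{corollary}

Up to reversal, the case $w=aabb$ is the conjecture of Gao and Kitaev that was proved in~\cite{CL}.

\section{Final remarks, open problems}

Theorem~\ref{thm:five} classifies all the sets $P_w$ under the equivalence considered by Chen and Lin. For plain Wilf-equivalence, Theorem~\ref{thm:wilf} settles every comparison in which one of the words is special. We have not settled the remaining comparisons, for which Proposition~\ref{prop:three} gives only a necessary condition.

\begin{problem}
Suppose that $w$ and $w'$ are not special, and that $P_w$ and $P_{w'}$ are Wilf-equivalent. Must $w'$ be $w$ or $\bar w$?
\end{problem}

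The one step of our proof of Theorem~\ref{thm:main} that is not combinatorial is the appeal to Lemma~\ref{lem:unique}.

\begin{problem}
Find an explicit bijection with the properties stated in Theorem~\ref{thm:main}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ALR} M.H. Albert, S. Linton and N. Ru\v{s}kuc, The insertion encoding of permutations, Electron. J. Combin. 12 (2005), R47.

\bibitem{BNPU} C. Bean, \'E. Nadeau, J. Pantone and H. Ulfarsson, Permutations avoiding bipartite partially ordered patterns have a regular insertion encoding, Electron. J. Combin. 31(3) (2024), P3.3.

\bibitem{Bis} S. Biswas, Families of shape-Wilf-equivalent claw-shaped partially ordered patterns, arXiv:2604.27683.

\bibitem{BHKZ} A. Burstein, T. Han, S. Kitaev and P.B. Zhang, On (shape-)Wilf-equivalence of certain sets of (partially ordered) patterns, Electron. J. Combin. 32(1) (2025), P1.7.

\bibitem{CL} J.N. Chen and Z. Lin, A bijection for length-$5$ patterns in permutations, arXiv:2211.06871.

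\bibitem{Fla} P. Flajolet, Combinatorial aspects of continued fractions, Discrete Math. 32 (1980), 125--161.

\bibitem{FV} J. Fran\c{c}on and G. Viennot, Permutations selon leurs pics, creux, doubles mont\'ees et doubles descentes, nombres d'Euler et nombres de Genocchi, Discrete Math. 28 (1979), 21--35.

\bibitem{GK} A.L.L. Gao and S. Kitaev, On partially ordered patterns of length 4 and 5 in permutations, Electron. J. Combin. 26(3) (2019), P3.26.

\bibitem{HNT} F. Hivert, J.-C. Novelli and J.-Y. Thibon, The algebra of binary search trees, Theoret. Comput. Sci. 339 (2005), 129--165.

\bibitem{KR} S. Kitaev and J. Remmel, Quadrant marked mesh patterns, J. Integer Seq. 15 (2012), Article 12.4.7.

\bibitem{WY} L. Wang and S.H.F. Yan, Proof of a conjecture on the shape-Wilf-equivalence for partially ordered patterns, arXiv:2503.22098.

\end{thebibliography}

\end{document}
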